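\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FS}{\mathrm{FS}}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\ks}{ks}

\begin{document}

\title[Aspherical manifolds with K\"ahler groups]%
{Must an aspherical manifold with K\"ahler fundamental group be K\"ahler?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Dimca and Suciu, the answer to this question is yes
in dimensions up to $3$. We show that it is no in dimension $4$.
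There is a smooth, closed, aspherical $4$-manifold whose fundamental
group is word-hyperbolic and projective, and none of whose finite
covers is homotopy equivalent to a complex surface. There is also a
projective group which is the fundamental group of a closed aspherical
topological $4$-manifold, but of no smooth one.
\end{abstract}
\maketitle

\section{Introduction}
\label{sect:intro}

\subsection{}
A group is \emph{K\"ahler} if it is the fundamental group of a compact
K\"ahler manifold, and \emph{projective} if that manifold can be taken
projective; see \cite{ABCKT}. Goldman and Donaldson asked which
$3$-manifold groups are K\"ahler, and Dimca and Suciu \cite{DS} proved
that only the finite ones are. Other proofs and extensions were given
by Kotschick \cite{Ko} and by Biswas, Mj and Seshadri \cite{BMS}.

Every finitely presented group is a $4$-manifold group. To carry the
question to higher dimensions, one therefore restricts it to
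\emph{aspherical} manifolds, those with contractible universal cover.
By \cite{DS}, a closed aspherical manifold of dimension $1$, $2$ or $3$
has a K\"ahler fundamental group only if it is an orientable surface.
This suggests a general question.

\begin{quote}
\emph{If a closed aspherical manifold has a K\"ahler fundamental group,
is it homotopy equivalent to a compact K\"ahler manifold?}
\end{quote}

The answer is yes for flat manifolds, see \cite{BR}. It is also yes for
real hyperbolic manifolds, by Carlson--Toledo \cite{CT89}, and for
manifolds of strictly $1/4$-pinched negative curvature, by Hern\'andez
\cite{He} and Yau--Zheng \cite{YZ}: in these two classes, only surfaces
have K\"ahler groups. On the other hand, Campana \cite{Ca} and
Carlson--Toledo \cite{CT95} proved that the Heisenberg nilmanifolds of
dimensions $9,11,13,\dots$ have projective fundamental groups. We know
of no earlier counterexample in dimension less than $9$, and of none
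with word-hyperbolic fundamental group.

\subsection{}
We show that the answer is no in the first dimension not covered by
\cite{DS}. Let $S$ be the closed orientable surface of genus $2$.

\begin{theorem}
\label{thm:smooth}
There is a smooth, closed, orientable, aspherical $4$-manifold $M$ with
the following properties.
\begin{enumerate}
\item The group $\pi_1(M)$ is word-hyperbolic and projective.
\item No finite cover of $M$ is homotopy equivalent to a compact complex
surface.
\item For every $m\ge 1$, no finite cover of $M\times S^{\times m}$ is
homotopy equivalent to a compact K\"ahler manifold.
\end{enumerate}
\end{theorem}

So the question has a negative answer in every even dimension $n\ge 4$,
even if one allows passage to finite covers. An aspherical manifold with
K\"ahler fundamental group need not even have the homotopy type of a
smooth manifold.

\begin{theorem}
\label{thm:top}
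There is a word-hyperbolic projective group which is the fundamental
group of a closed aspherical topological $4$-manifold, but not of any
closed aspherical smooth manifold.
\end{theorem}

Both results come from a family of singular algebraic surfaces. Fix
pairwise coprime integers $p_1,p_2,p_3\ge 2$. The link
$\Sigma(p_1,p_2,p_3)$ of the Brieskorn singularity
\begin{equation}
\label{eq:bri}
t_1^{p_1}+t_2^{p_2}=t_3^{p_3}
\end{equation}
is an integral homology sphere. Its fundamental group is infinite unless
$\{p_1,p_2,p_3\}=\{2,3,5\}$; see \cite{Mi}.

\begin{theorem}
\label{thm:surf}
There is a normal projective surface $Y$ with the following properties.
\begin{enumerate}
\item \label{y1}
$Y$ has $k\ge 1$ singular points, all of type \eqref{eq:bri}. If
$p_1p_2p_3$ is odd, then $k$ is odd. The group $\pi_1(Y)$ is projective.
\item \label{y2}
$Y$ is aspherical, and $\pi_1(Y)$ is word-hyperbolic.
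\item \label{y3}
Suppose $\{p_1,p_2,p_3\}\ne\{2,3,5\}$. Let $Y'$ be a finite cover of $Y$,
let $X$ be a compact K\"ahler manifold of complex dimension at least $2$,
and let $h\colon X\to Y'$ be a continuous map. Then $h^*H^2(Y',\R)$
contains no K\"ahler class.
\end{enumerate}
\end{theorem}

The singularities of $Y$ can be removed in two ways, neither of which
changes $\pi_1(Y)$. Resolving them gives a projective manifold, which is
not aspherical. Replacing their cone neighborhoods by contractible
$4$-manifolds gives an aspherical manifold, which by part \eqref{y3} is
not K\"ahler.

\subsection{}
The surface $Y$ is a cover of a ball quotient, branched along three
totally geodesic curves with triple points. Covers branched along a
smooth geodesic curve were studied by Mostow--Siu \cite{MS} and Zheng
\cite{Zh}, and shown to exist in abundance by Stover--Toledo \cite{ST}.
We use the last two papers directly. Panov \cite{Pa} obtained aspherical
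surfaces from line arrangements by blowing up the multiple points. Here
the triple points are kept, and the metric is altered on large balls
around them. This is in the spirit of the Gromov--Thurston $2\pi$ theorem
and its versions in \cite{HS,FM}. The passage from an aspherical homology
manifold to a manifold, by means of contractible $4$-manifolds, is due to
Davis--Januszkiewicz \cite{DJ}. Their non-smoothable aspherical
$4$-manifold is the model for Theorem \ref{thm:top}, where the new feature
is that the group is projective.

We find the three curves in \S\ref{sect:curves}, and construct $Y$ in
\S\ref{sect:cover}. Asphericity is proved in \S\ref{sect:metric}. In
\S\ref{sect:hom} we show that a certain infinite cover of $Y$ has no
second rational homology. This is combined with Siu's rigidity theorem in
\S\ref{sect:kahler} to prove part \eqref{y3}. Theorems \ref{thm:smooth}
and \ref{thm:top} are deduced in \S\ref{sect:proofs}.

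Two problems remain open. The question above is now undecided only in
dimensions $5$ and $7$, and our method says nothing about these. We also
do not know whether a counterexample can carry a Riemannian metric of
negative curvature.

\section{Three geodesic curves through a point}
\label{sect:curves}

\subsection{}
Let $\OO=\Z[e^{2\pi i/5}]$, and let $\delta=(1-\sqrt5)/2$, a unit of
$\OO$. Consider the Hermitian form
\[
\langle x,y\rangle=x_1\bar y_1+x_2\bar y_2+\delta\, x_3\bar y_3 ,
\]
with matrix $J=\operatorname{diag}(1,1,\delta)$. It has signature $(2,1)$.
Under the embeddings of $\OO$ that change the sign of $\sqrt5$, it becomes
positive definite. Hence $\langle w,w\rangle\neq0$ for every non-zero
$w\in\OO^3$.

Let $\B$ be the complex hyperbolic plane of negative lines in $\C^3$, with
sectional curvature in $[-4,-1]$. For $N\ge3$, let $\Gamma$ be the group of
matrices over $\OO$ that preserve the form and are congruent to the
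identity modulo $N$. It embeds in $\PU(2,1)$ as a torsion-free, cocompact,
congruence arithmetic lattice of simple type. Put $W_0=\Gamma\backslash\B$.

A positive vector $w$ defines a totally geodesic complex line
$\ell(w)\subset\B$, formed by the negative lines orthogonal to $w$. Set
\[
v_1=e_1,\qquad v_2=e_2,\qquad v_3=e_1+e_2 .
\]
The three lines $\ell(v_i)$ pass through the point $o=[e_3]$, where they
make angles $\pi/2$, $\pi/4$ and $\pi/4$. From now on, a \emph{line} means
one of the $\ell(w)$ with $w\in\Gamma v_1\cup\Gamma v_2\cup\Gamma v_3$.

\begin{lemma}
\label{lem:sparse}
If $N$ is large enough, the following hold.
\begin{enumerate}
\item \label{s1}
An open ball of radius $6$ meets $\ell(w)$ for at most one $w$ in each
orbit $\Gamma v_i$.
\item \label{s2}
Two distinct lines can meet only at a point of $\Gamma o$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w\in\Gamma v_i$ and $w'\in\Gamma v_j$, and suppose that $\ell(w)$ and
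$\ell(w')$ both meet the ball of radius $6$ about $[x]$, where
$\langle x,x\rangle=-1$. We claim that
\begin{equation}
\label{eq:gram}
\langle w,w'\rangle=\langle v_i,v_j\rangle .
\end{equation}
Write $w=w_0+tx$ with $w_0\perp x$. Then
$|t|^2=\langle w,w\rangle\sinh^2 d([x],\ell(w))\le2\sinh^26$, and so
$\langle w_0,w_0\rangle\le 2\cosh^26$. The same holds for $w'$. Hence
$|\langle w,w'\rangle|\le2\cosh 12$. Under the embeddings where the form is
definite, $\langle w,w'\rangle$ has modulus at most $2$. So the difference
of the two sides of \eqref{eq:gram} is an element of $N\OO$ whose
conjugates all have modulus at most $2\cosh12+2$. It vanishes once $N$
exceeds this number.

If $i=j$, then \eqref{eq:gram} gives $\langle w-w',w-w'\rangle=0$, and so
$w=w'$. This proves \eqref{s1}.

Now suppose that $\ell(w_i)$ meets $\ell(w_j)$, where $w_i\in\Gamma v_i$,
$w_j\in\Gamma v_j$ and $i\ne j$. Define the remaining one of $w_1,w_2,w_3$
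by the relation $w_1+w_2=w_3$. By \eqref{eq:gram}, the vectors
$w_1,w_2\in\OO^3$ are orthonormal. They are congruent to $e_1,e_2$ modulo
$N$. Using the cross product, put
\[
z=\delta J^{-1}\,\overline{w_1\times w_2}\in\OO^3 .
\]
Then $z$ is orthogonal to $w_1$ and $w_2$, and $z\equiv e_3$ modulo $N$.
Let $\gamma$ be the matrix with columns $w_1,w_2,z$, and let
$d=\det\gamma$, so that $d\neq0$. The definition of $z$ gives
$\langle z,z\rangle=\delta d$, while the Gram determinant gives
$\langle z,z\rangle=\delta d\bar d$. Thus $d=1$ and $\gamma\in\Gamma$. The
two lines meet at $\gamma o$.
\end{proof}

\subsection{}
Fix such an $N$. By the lemma, the lines form a locally finite family, and
the images of the $\ell(v_i)$ are smooth, closed, totally geodesic curves
$D_i^0\subset W_0$. Any two of these curves meet in exactly one point, the
image of $o$.

We call the points of $\Gamma o$ \emph{triple points}. The ball of radius
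$6$ about a triple point meets only the three lines through its center. In
particular, distinct triple points are at distance at least $6$.

\section{Branched covers of ball quotients}
\label{sect:cover}

\subsection{}
We need two results on a compact ball quotient $W$ of complex dimension
$2$ and a smooth, possibly disconnected, totally geodesic curve
$D\subset W$.

\begin{theorem}[Stover--Toledo {\cite[Theorem 1.2 and \S2]{ST}}]
\label{thm:st}
Suppose $W$ is the quotient of $\B$ by a congruence arithmetic lattice of
simple type. For each $p\ge2$, there is a finite cover of $W$ on which the
class $[D]\in H^2(W,\Z)$ becomes divisible by $p$.
\end{theorem}

If $[D]$ is divisible by $p$, then the line bundle of $D$ has a $p$-th root.
Such a root defines a smooth $p$-fold cyclic cover of $W$, totally ramified
over $D$.

\begin{theorem}[Zheng {\cite[Theorem 1]{Zh}}]
\label{thm:zheng}
A cyclic cover of $W$ branched along $D$ carries a K\"ahler metric of
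strongly negative curvature, in the sense of Siu. In particular, this metric
has negative sectional curvature.
\end{theorem}

\subsection{}
By Theorem \ref{thm:st}, there is a finite Galois cover $W_*\to W_0$ on
which $[D_i^0]$ becomes divisible by $p_i$, for $i=1,2,3$. If $p_1p_2p_3$ is
even, put $W=W_*$. If it is odd, put $W=W_*/P$, where $P$ is a Sylow
$2$-subgroup of the deck group.

Let $k$ be the degree of $W\to W_0$, and let $D_i\subset W$ be the preimage
of $D_i^0$. In the odd case $k$ is odd, and the transfer shows that
$|P|\cdot[D_i]$ is divisible by $p_i$. So in both cases $[D_i]$ is divisible
by $p_i$. Let $W_i\to W$ be a $p_i$-fold cyclic cover branched along $D_i$,
and define
\begin{equation}
\label{eq:Y}
Y=W_1\times_W W_2\times_W W_3 .
\end{equation}

\begin{prop}
\label{prop:Y}
The space $Y$ is a normal projective surface, and satisfies part \eqref{y1}
of Theorem \ref{thm:surf}.
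\end{prop}

\begin{proof}
The map $Y\to W$ is finite and flat, so $Y$ is projective. There are $k$
points of $W$ lying on all three curves $D_i$, and every other point lies on
at most one of them. Over the latter points $Y$ is smooth. Near each of the
former, the curves are $z_1=0$, $z_2=0$ and $z_1+z_2=0$ in ball coordinates.
There $Y$ is given by $t_1^{p_1}=z_1$, $t_2^{p_2}=z_2$ and
$t_3^{p_3}=z_1+z_2$, which is \eqref{eq:bri}. Thus $Y$ is normal. It is
connected, since the fiber over such a point is a single point.

The links of the singular points are homology spheres. Hence each
exceptional fiber of a normal crossing resolution is a tree of rational
curves \cite{Mu}, and is simply connected. By van Kampen's theorem, the
resolution has the same fundamental group as $Y$.
\end{proof}

\section{A metric of nonpositive curvature}
\label{sect:metric}

The metric on $Y$ pulled back from $W$ need not be nonpositively curved at
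the singular points. We remedy this by opening up the angles between the
three lines, until they exceed $\pi$.

\subsection{}
We use three facts from \cite{BH}.
\begin{itemize}
\item A compact, locally $\CAT(1)$ length space with no closed local
geodesic shorter than $2\pi$ is $\CAT(1)$ (II.4.16).
\item In a $\CAT(1)$ space, local geodesics of length at most $\pi$ are
minimizing, and points at distance less than $\pi$ are joined by a unique
geodesic (II.1.4).
\item The Euclidean cone over a $\CAT(1)$ space is $\CAT(0)$ (II.3.14).
\end{itemize}
We also use the following local result. It goes back to Gromov
\cite[4.4]{Gr}, and is the case of a smooth branch locus in Allcock's
\cite[Theorem 1.2]{Al}.

\begin{theorem}[Gromov, Allcock]
\label{thm:branch}
Consider a Riemannian manifold of sectional curvature at most $\kappa$, and a
finite cover branched along a totally geodesic submanifold of real
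codimension $2$. With the induced length metric, the cover is locally
$\CAT(\kappa)$.
\end{theorem}

\subsection{}
Write the round metric of $S^3\subset\C^2$ as $g_{\FS}+\theta^2$. Here
$g_{\FS}$ is pulled back from the metric of curvature $4$ on
$\C\mathbb{P}^1$, and $\theta$ is the connection form of the Hopf fibration.
Identify $\B\setminus\{o\}$ with $(0,\infty)\times S^3$ by polar coordinates,
taking $\tau=\sinh^2 d(o,\cdot)$ as the radial coordinate. For a positive
function $u(\tau)$, set
\begin{equation}
\label{eq:gu}
g_u=\frac{d\tau^2}{4\tau u}+\tau\,g_{\FS}+\tau u\,\theta^2 .
\end{equation}
This is the usual Calabi ansatz, and $u=1+\tau$ gives the metric of $\B$.

Put $c=25$. Fix a smooth convex function $u\ge\max(c,1+\tau)$, with equality
for $\tau\notin(23,25)$. Its derivative satisfies $0\le\dot u\le1$. Then
$g_u$ agrees with the metric of $\B$ for $\tau\ge25$, hence outside a ball of
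radius less than $3$. For $\tau\le23$ it is the Euclidean cone, with radial
coordinate $\sqrt{\tau/c}$, over the Berger sphere
\[
\Lambda=(S^3,\ c\,g_{\FS}+c^2\theta^2).
\]

\begin{lemma}
\label{lem:curv}
The metric $g_u$ has nonpositive sectional curvature.
\end{lemma}

\begin{proof}
Consider any metric $dr^2+a(r)^2g_{\FS}+b(r)^2\theta^2$. Take an orthonormal
frame with $f_0=\partial_r$, with $f_1,f_2$ horizontal, and with $f_3$ tangent
to the Hopf circles. By the structure equations, the curvature operator
preserves the three planes spanned by the pairs
$(f_0\wedge f_1,\,f_2\wedge f_3)$, $(f_0\wedge f_2,\,f_3\wedge f_1)$ and
$(f_0\wedge f_3,\,f_1\wedge f_2)$. Put $\mu=(b/a)'/a$. Up to the sign of the
off-diagonal entries, its matrices are
\[
\begin{pmatrix}-\frac{a''}{a}&\mu\\ \mu&\frac{b^2}{a^4}-\frac{a'b'}{ab}
\end{pmatrix}
\ \text{(twice)}\quad\text{and}\quad
\begin{pmatrix}-\frac{b''}{b}&2\mu\\
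2\mu&\frac{4}{a^2}-\frac{3b^2}{a^4}-\frac{a'^2}{a^2}\end{pmatrix}.
\]
For $g_u$ we have $a^2=\tau$, $b^2=\tau u$ and $d\tau=2b\,dr$. The matrices
become
\[
\begin{pmatrix}-\dot u&\dot u\\ \dot u&-\dot u\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}-4\dot u-2\tau\ddot u&2\dot u\\ 2\dot u&-4(u-1)/\tau
\end{pmatrix}.
\]
The first is negative semidefinite. Since $\ddot u\ge0$ and $u-1\ge\tau$, the
second has nonpositive diagonal entries and determinant at least
$16\dot u-4\dot u^2\ge0$. So it too is negative semidefinite.
\end{proof}

Let $K_1,K_2,K_3\subset\Lambda$ be the Hopf circles that correspond to the
three lines through $o$.

\begin{lemma}
\label{lem:berger}
The sphere $\Lambda$ has curvature at most $1$ and no closed geodesic shorter
than $2\pi$, so it is $\CAT(1)$. The circles $K_i$ are at mutual distance
greater than $\pi$. A geodesic of length less than $\pi$ with both ends on
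$K_i$ lies in $K_i$.
\end{lemma}

\begin{proof}
The curvature bound follows from Lemma \ref{lem:curv}, applied to the conical
region.

Let $\nu$ be the momentum of the Hopf flow. The geodesic Hamiltonian of
$g_{\FS}+c\,\theta^2$ is the round one minus $\frac12(1-\frac1c)\nu^2$, and
these two terms Poisson commute. So the geodesics of $\Lambda$ have the form
\[
\gamma(t)=e^{-i(1-1/c)\nu t}\sigma(t),
\]
where $\sigma$ is a round geodesic of some speed $v$, and
$\nu=\theta(\sigma')$. The speed of $\gamma$ in $\Lambda$ is
$(cv^2-(c-1)\nu^2)^{1/2}\ge v$.

If $|\nu|=v$, then $\gamma$ runs along a Hopf circle, which has length
$2\pi c$. Suppose that $|\nu|<v$ and $\gamma(T)=\gamma(0)$, with $T>0$. Then
$\sigma(T)\in\C\,\sigma(0)$, which forces $vT=n\pi$ for an integer $n\geq1$.
If $n=1$, then $\sigma(T)=-\sigma(0)$. This is impossible, because
$(1-\frac1c)|\nu|T<\pi$. Hence $n\ge2$, and $\gamma$ has length at least
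$2\pi$.

Projection to $\C\mathbb{P}^1$ shows that the $K_i$ are at mutual distance at
least $\sqrt c\,\pi/4>\pi$. Finally, $K_i$ is the fixed set of a unitary
reflection, which is an isometry of $\Lambda$. The last claim thus follows
from the uniqueness of geodesics shorter than $\pi$.
\end{proof}

\begin{lemma}
\label{lem:link}
Every finite cover $L\to\Lambda$ branched along $K_1\cup K_2\cup K_3$ is
$\CAT(1)$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:branch}, $L$ is locally $\CAT(1)$. Suppose it contains a
closed local geodesic shorter than $2\pi$, and let $\gamma$ be the projection
of that curve to $\Lambda$. Then $\gamma$ has diameter less than $\pi$, so it
meets at most one of the circles $K_i$.

If $\gamma$ meets none of them, it is a closed geodesic of $\Lambda$,
contrary to Lemma \ref{lem:berger}. If it lies in $K_i$, its length is at
least $2\pi c$. In the remaining case, $\gamma$ contains a geodesic arc whose
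ends lie on $K_i$ and whose interior misses $K_i$. By Lemma \ref{lem:berger},
this arc has length at least $\pi$. It therefore contains two points at
distance $\pi$, a contradiction.
\end{proof}

\subsection{}
Insert the metric $g_u$ into the ball of radius $3$ about each triple point.
These balls are disjoint, so we obtain a complete, $\Gamma$-invariant length
metric on $\B$. Denote the resulting space by $\B'$. By Lemmas \ref{lem:curv}
and \ref{lem:berger} it is locally $\CAT(0)$, and hence $\CAT(0)$. Each line
is locally the fixed set of an isometry. So it is totally geodesic away from
the triple points, and convex in $\B'$.

\begin{prop}
\label{prop:asph}
The surface $Y$ is aspherical, and $\pi_1(Y)$ is word-hyperbolic.
\end{prop}

\begin{proof}
The metric of $\B'$ descends to $W$. Pull it back to a length metric on $Y$.
At its smooth points, $Y$ is locally $\CAT(0)$ by Lemma \ref{lem:curv} and
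Theorem \ref{thm:branch}. Near a singular point, $Y$ is the Euclidean cone
over a space $L$ as in Lemma \ref{lem:link}, so it is locally $\CAT(0)$ there
too. Thus the universal cover $\widetilde Y$ is $\CAT(0)$, and in particular
contractible.

The regions $\tau\le25$ lift to a locally finite family of disjoint compact
cones in $\widetilde Y$. Outside these cones, $\widetilde Y$ is locally
$\CAT(-1)$, again by Theorem \ref{thm:branch}. An isometrically embedded
Euclidean plane could not lie in the union of the cones, and so would contain
a flat disc outside them. This is impossible. By the Flat Plane Theorem
\cite[III.H.1.5]{BH}, the group $\pi_1(Y)$ is word-hyperbolic.
\end{proof}

\section{The second homology of an infinite cover}
\label{sect:hom}

Let $Y'$ be a finite cover of $Y$, and put $\widehat Y=Y'\times_W\B$. This is
an unbranched cover of $Y'$. The projection $q\colon\widehat Y\to\B$ is a
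finite cover, branched along the lines.

\begin{prop}
\label{prop:h2}
$H_2(\widehat Y,\Q)=0$.
\end{prop}

\begin{proof}
We measure distances in $\B'$, and use sheaf cohomology with rational
coefficients. Fix $x_0\in\B'$, and consider the proper function
$\rho(y)=d(x_0,q(y))$ on $\widehat Y$. Put $A_t=\{\rho\le t\}$ and
$U_t=\{\rho<t\}$. The main point is that
\begin{equation}
\label{eq:rel}
H^2(A_t,U_t)=0\quad\text{for all } t>0 .
\end{equation}

Let $\rho(y)=t$ and $x=q(y)$. For small $\epsilon>0$, let $V$ be the component
of $q^{-1}B(x,\epsilon)$ containing $y$, and put
\[
\Omega=B(x,\epsilon)\cap B(x_0,t),
\]
where the balls are open. Then $V\cap U_t=V\cap q^{-1}(\Omega)$. The set
$\Omega$ is non-empty, open and convex. It contains neither $x$ nor any triple
point.

We claim that $\Omega$ meets at most one line. This is clear unless $x$ is a
triple point. In that case, the lines through $x$ make angles greater than
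$\pi$ in the cone over $\Lambda$. So a geodesic joining two of them passes
through $x$, and cannot lie in $\Omega$.

If $\Omega$ meets no line, then $V\cap U_t$ is a disjoint union of copies of
$\Omega$. Suppose it meets a line $\ell$, and choose $z\in\Omega\cap\ell$. The
exponential map at $z$ identifies $\Omega$ with a star-shaped open set in
$\R^4$, and $\Omega\cap\ell$ with its intersection with a linear plane. Hence
the radial contraction of $\Omega$ to $z$ lifts to the branched cover. In
either case, $V\cap U_t$ is a non-empty, finite, disjoint union of contractible
sets.

Now suppose that $x$ is not a triple point. If $x$ lies on no line, then
$V\to B(x,\epsilon)$ is a homeomorphism, and $V\cap U_t$ is connected. If $x$
lies on a line $\ell$, then this map is a cyclic cover, totally ramified over
$\ell$. So $V\cap U_t$ is connected provided that $\Omega$ meets $\ell$. By
convexity, $\Omega$ does meet $\ell$, unless $x$ is the point of $\ell$ nearest
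to $x_0$. Thus $V\cap U_t$ is contractible for all small $\epsilon$, except at
finitely many points $y$ of the level set $\{\rho=t\}$.

Let $\mathcal H^j$ be the local cohomology sheaves of $A_t$ with supports in
this level set. Their stalks are
\[
\mathcal H^j_y=\varinjlim_V H^j(V\cap A_t,\,V\cap U_t)
=\varinjlim_V\widetilde H^{j-1}(V\cap U_t).
\]
So $\mathcal H^j=0$ for $j\ne1$, and $\mathcal H^1$ has finite support. The
local-to-global spectral sequence now gives \eqref{eq:rel}.

Let $\alpha\in H^2(\widehat Y)$. It vanishes on the finite set $A_0$. If it
vanishes on the compact set $A_t$, then it vanishes on a neighborhood of $A_t$,
and hence on $A_s$ for some $s>t$. If it vanishes on $A_s$ for all $s<t$, then
it is zero on every $2$-cycle of $U_t$. It then vanishes on $U_t$, and by
\eqref{eq:rel} on $A_t$. We conclude that $\alpha$ vanishes on every $A_t$, so
it is zero on every $2$-cycle of $\widehat Y$. As $\alpha$ was arbitrary,
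$H_2(\widehat Y,\Q)=0$.
\end{proof}

\section{K\"ahler classes}
\label{sect:kahler}

Siu's theorem requires a smooth target, so it does not apply to $Y$. It does
apply to each of the three factors in \eqref{eq:Y}, and this will be enough.
We combine it with the existence theorem of Eells--Sampson \cite{ES}.

\begin{theorem}[Siu \cite{Si80}]
\label{thm:siu}
Let $X$ and $T$ be compact K\"ahler surfaces, where $T$ has strongly negative
curvature. Every map $X\to T$ of non-zero degree is homotopic to a holomorphic
or an antiholomorphic map.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:surf}]
Parts \eqref{y1} and \eqref{y2} are Propositions \ref{prop:Y} and
\ref{prop:asph}. For part \eqref{y3}, we may take $X$ and $Y'$ connected.
Suppose that $h^*H^2(Y',\R)$ contains a K\"ahler class $\omega$. Since
$H^6(Y',\R)=0$, we have $\omega^3=0$, so $X$ is a surface. Since
$\omega^2\ne0$, the map $h$ has non-zero degree.

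\emph{Step 1.} We construct a holomorphic map $X\to Y$. The composites
$X\xrightarrow{h}Y'\to Y\to W_i$ have non-zero degree. By Theorems
\ref{thm:zheng} and \ref{thm:siu}, they are homotopic to maps
$f_i\colon X\to W_i$, each holomorphic or antiholomorphic. The three resulting
maps $X\to W$ are harmonic and surjective, and all are homotopic to the
composite $X\xrightarrow{h}Y'\to W$. As $W$ is negatively curved, Hartman's
uniqueness theorem \cite{Ha} shows that they are the same map $g$.

In particular, the $f_i$ are all holomorphic or all antiholomorphic. In the
second case, replace $X$ by its conjugate and $\omega$ by $-\omega$. By
\eqref{eq:Y}, we obtain a surjective holomorphic map
$f=(f_1,f_2,f_3)\colon X\to Y$ that lifts $g$.

\emph{Step 2.} We show that $f$ is finite. Otherwise it contracts an
irreducible curve. Let $j\colon C\to X$ be the normalization of this curve.
Then $g\circ j$ is constant, so the composite of $h\circ j$ with $Y'\to W$ is
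null-homotopic. Hence $h\circ j$ lifts to $\widehat Y=Y'\times_W\B$. By
Proposition \ref{prop:h2}, the class $(h\circ j)_*[C]$ is zero in $H_2(Y',\Q)$.
Therefore $\int_Cj^*\omega=0$, which is absurd for a K\"ahler class.

\emph{Step 3.} Let $y$ be a singular point of $Y$, with a cone neighborhood $U$,
and let $x\in f^{-1}(y)$. Choose a coordinate ball $E$ about $x$ with
$f(E)\subset U$ and $E\cap f^{-1}(y)=\{x\}$. Choose a smaller cone neighborhood
$U_1$ of $y$, such that the component $E_1$ of $f^{-1}(U_1)$ containing $x$ lies
in $E$.

The map $E_1\setminus\{x\}\to U_1\setminus\{y\}$ is a finite branched cover of
connected complex manifolds. So the image of the induced map on fundamental
groups has finite index in
\[
\pi_1(U_1\setminus\{y\})=\pi_1(U\setminus\{y\})=\pi_1(\Sigma(p_1,p_2,p_3)).
\]
This image is trivial, because $E\setminus\{x\}$ is simply connected. Thus
$\pi_1(\Sigma(p_1,p_2,p_3))$ is finite, contrary to the assumption on the $p_i$.
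\end{proof}

\begin{remark}
Let $X$ be any compact K\"ahler manifold whose fundamental group has finite index
in $\pi_1(Y)$, with $Y$ as in part \eqref{y3}. Then no K\"ahler class of $X$
vanishes on $\pi_2(X)$, since such a class would be pulled back under the
classifying map $X\to Y'$. So $X$ is not a symplectically aspherical K\"ahler
manifold in the sense of \cite{DDJ}.
\end{remark}

\section{Aspherical manifolds with K\"ahler groups}
\label{sect:proofs}

\subsection{}
Let $Y$ be as in Theorem \ref{thm:surf}. Suppose that $\Sigma(p_1,p_2,p_3)$ bounds
a compact contractible $4$-manifold $\Delta$. Remove open cone neighborhoods of the
$k$ singular points of $Y$, and glue in $k$ copies of $\Delta$. The result is a
closed orientable $4$-manifold $M$, which is smooth if $\Delta$ is.

Collapsing each copy of $\Delta$ to a point gives a homotopy equivalence $M\to Y$.
So $M$ is aspherical, and $\pi_1(M)$ is word-hyperbolic and projective. Each finite
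cover $M'$ of $M$ is homotopy equivalent to a finite cover $Y'$ of $Y$.

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Take $(p_1,p_2,p_3)=(2,3,13)$. By Akbulut--Kirby \cite{AK}, the sphere
$\Sigma(2,3,13)$ bounds a smooth contractible manifold. This gives a smooth
manifold $M$ satisfying (1).

Suppose that a finite cover $M'$ is homotopy equivalent to a compact complex
surface $Z$. Since $\pi_1(Z)$ is a projective group, $b_1(Z)$ is even, and so $Z$
is K\"ahler \cite[Theorem IV.3.1]{BHPV}. A homotopy equivalence $Z\to Y'$ then
contradicts Theorem \ref{thm:surf}\eqref{y3}. This proves (2).

Suppose that a finite cover of $M\times S^{\times m}$ is homotopy equivalent to a
compact K\"ahler manifold $Z$. After passing to a further finite cover, we have a
homotopy equivalence
\[
Z\simeq Y'\times S_1\times\dots\times S_m ,
\]
where the $S_j$ are closed orientable surfaces of genus at least $2$. By the
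Siu--Beauville theorem (see \cite{Si87,ABCKT}), each epimorphism
$\pi_1(Z)\to\pi_1(S_j)$ factors through the homomorphism induced by a holomorphic
map $Z\to C_j$ onto a compact Riemann surface.

Let $X$ be a component of a general non-empty fiber of
$Z\to C_1\times\dots\times C_m$. It is a compact K\"ahler manifold, of dimension at
least $\dim_\C Z-m=2$. The maps $X\to S_j$ are trivial on fundamental groups, hence
null-homotopic. So the restriction to $X$ of a K\"ahler class of $Z$ is pulled back
from $Y'$. This contradicts Theorem \ref{thm:surf}\eqref{y3}, and proves (3).
\end{proof}

\subsection{}
For the second theorem, we use the control on the parity of $k$.

\begin{proof}[Proof of Theorem \ref{thm:top}]
Take $(p_1,p_2,p_3)=(3,5,17)$, so that $k$ is odd. By Freedman's theorem,
$\Sigma(3,5,17)$ bounds a contractible topological manifold $\Delta$. Its
Kirby--Siebenmann invariant $\ks(\Delta)$ is the Rokhlin invariant of its boundary;
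see \cite[\S9.3, \S10.2]{FQ}.

We compute this invariant from the Milnor fiber, which is a spin manifold. Consider
the $128$ sums
\[
s=\tfrac a3+\tfrac b5+\tfrac e{17},\qquad 0<a<3,\quad 0<b<5,\quad 0<e<17,
\]
with $a,b,e$ integers. By Brieskorn's formula \cite{Br}, the signature of the Milnor
fiber is the number of sums outside the interval $(1,2)$, minus the number inside it.
The pairs $(a,b)=(1,1),(1,2),(1,3),(2,1)$ give $7,4,1,2$ sums with $s<1$, and the
other pairs give none. By symmetry, there are also $14$ sums with $s>2$. So the
signature is $28-100=-72$, an odd multiple of $8$. Thus $\ks(\Delta)\ne0$ in $\Z/2$.
The rest of $M$ is smooth, so
\[
\ks(M)=k\cdot\ks(\Delta)\ne0 .
\]

Let $M_1$ be any closed aspherical manifold with $\pi_1(M_1)\cong\pi_1(M)$. It is
homotopy equivalent to $M$, and so has dimension $4$. The group $\pi_1(M)\times\Z$ is
a finite-dimensional $\CAT(0)$ group. By Bartels--L\"uck \cite{BL}, closed aspherical
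manifolds of dimension at least $5$ with such a fundamental group are topologically
rigid. Hence $M_1\times S^1$ is homeomorphic to $M\times S^1$. The Kirby--Siebenmann
class of $M\times S^1$ is the pullback of that of $M$, so it is non-zero. Therefore
$M_1$ has no smooth structure.
\end{proof}

\end{document}
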